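\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A short proof of the Magnus property\\ for the groups with relator $[a,b]w$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has the Magnus property if the normal closure of an element
determines that element up to conjugation and inversion. We give a short
proof of this property for the groups $\langle a,b,Y\mid [a,b]w\rangle$,
where $w$ is any word in the alphabet $Y$. This covers the theorem of
Bogopolski and Sviridov and its extension by Feldkamp. The proof moves two
elements with the same normal closure into one free subgroup, in which
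they still have the same normal closure.
\end{abstract}

\section{Introduction}

The 1930 paper of W.~Magnus on one-relator groups contains, besides the
\textit{Freiheitssatz}, the following result.

\begin{thm}[\cite{M}]\label{free}
Two elements of a free group which have the same normal closure are
conjugate up to inversion.
\end{thm}

A group for which this conclusion holds is said to have the
\textit{Magnus property}. For orientable surface groups,
O.~Bogopolski, E.~Kudryavtseva and H.~Zieschang \cite{BKZ} treated
elements represented by simple closed curves. Arbitrary elements were
handled algebraically by Bogopolski and topologically by J.~Howie.

\begin{thm}[\cite{B,H}]\label{or}
Fundamental groups of closed orientable surfaces have the Magnus property.
\end{thm}

Bogopolski and K.~Sviridov \cite{BS} then proved the property for the
groups $\langle a,b,y_1,\dots,y_e\mid [a,b]uv\rangle$, where $u$ and $v$
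are nontrivial reduced words in $y_1,\dots,y_e$ with no letter in common.
C.~Feldkamp \cite{F1} replaced $uv$ by an arbitrary nontrivial word, and
later \cite{F2} by a nontrivial element of a locally indicable group with
the Magnus property. The purpose of this note is to give a short proof of
the following statement. The Main Theorem of \cite{BS} is the case
$w=uv$, and that of \cite{F1} is the case $w\neq 1$.

\begin{mainthm}
Let $Y$ be a finite alphabet, let $w$ be any word in $Y\cup Y^{-1}$, and
let
$$G=\langle a,b,Y\mid [a,b]w\rangle .$$
If $r,s\in G$ have the same normal closure, then $r$ is conjugate to
$s^{\pm1}$.
\end{mainthm}

Taking for $w$ a product of commutators or of squares of distinct letters,
we recover the known results on surfaces all at once.

\begin{cor}
The fundamental group of a closed orientable surface of genus at least
$1$, or of a closed nonorientable surface of genus at least $3$, has the
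Magnus property.
\end{cor}

The proofs in \cite{BS,F1} adjoin a root $x$ of $a$ and work in the kernel
of the exponent sum of $x$, where $r$ is replaced by the infinite family
$r_i=x^{-i}rx^i$. They put $r$ and $s$ into a special form, decompose the
quotients by $r_j,\dots,r_i$ as amalgamated products by induction on
$i-j$, and compare the extreme indices occurring in $r$ and $s$. Special
forms are obtained in \cite{BS} from an auxiliary automorphism, and in
\cite{F1} from the theory of $\alpha$- and $\omega$-limits developed there.

None of these steps is needed below. We use one ascending chain of free
subgroups $F_0\leqslant F_1\leqslant\dots$ of $G$, and take the first term
which contains conjugates of both $r$ and $s$. Minimality alone makes the
Freiheitssatz applicable, and Theorem~\ref{free} is then applied in that
term. The only other fact we quote is that the base of an HNN extension
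embeds in it \cite[Chapter~IV, Theorem~2.1]{LS}.

The two tools in this argument are known. The change of generators in
Section~\ref{reduction} and the HNN splitting of $G/\ncl{r}$ in
Section~\ref{quotient} occur, for the same groups $G$, in the work of
Y.~Antol\'{\i}n, W.~Dicks and P.\,A.~Linnell on $L^2$-Betti numbers
\cite[Sections~5 and~6]{ADL}. There the splitting is obtained after
rewriting $r$ as a so-called Hempel relator. It is an analogue of
Moldavanskii's splitting of a one-relator group \cite{Mo}, and for
orientable surfaces it is due to J.~Hempel \cite{He} and Howie \cite{H}
(we follow the account in \cite{ADL}; see also \cite[Lemma~5.3]{DL}). In
the orientable case our argument should therefore be viewed as an
algebraic relative of Howie's. The two bases in Section~\ref{bases} are
the simplest instance of the left and right bases of \cite{BS}. What we add
is the observation that one minimal choice replaces the rewriting and
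gives a splitting with the same free group $F_n$ for $r$ and for $s$.

The note is arranged as follows. Section~\ref{reduction} reduces the Main
Theorem to Proposition~\ref{zero}. Section~\ref{bases} introduces the
subgroups $F_n$, and Section~\ref{quotient} computes their intersections
with a normal closure. Proposition~\ref{zero} is proved in
Section~\ref{proof}.

\section{Reduction to exponent sum zero}\label{reduction}

From now on $G$ is the group in the Main Theorem, and
$[g,h]=g^{-1}h^{-1}gh$. We write $\ncl{g}_K$ for the normal closure of $g$
in a group $K$. The exponent sums of $a$ and $b$ vanish on the relator, so
they define homomorphisms $\sigma_a,\sigma_b\colon G\to\mathbb Z$.

\begin{prop}\label{zero}
Suppose that $r,s\in G$ satisfy $\ncl{r}_G=\ncl{s}_G$ and $\sigma_a(r)=0$.
Then $r$ is conjugate to $s^{\pm1}$.
\end{prop}

\begin{proof}[Proof of the Main Theorem]
Consider the automorphisms $\lambda\colon a\mapsto ba$ and
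$\mu\colon b\mapsto ab$ of the free group on $\{a,b\}\cup Y$, each fixing
the remaining generators. Since $[ba,b]=[a,b]=[a,ab]$, they fix the
relator and induce automorphisms of $G$. Applying $\lambda^{\pm1}$ or
$\mu^{\pm1}$ to $r$ changes the pair $(p,q)=(\sigma_a(r),\sigma_b(r))$ into
$(p,q\pm p)$ or $(p\pm q,q)$, respectively. By the Euclidean algorithm
these moves can make one entry zero, and the moves
$(p,0)\to(p,p)\to(0,p)$ allow us to make it the first. Thus
$\sigma_a(\varphi(r))=0$ for some automorphism $\varphi$ of $G$. By
Proposition~\ref{zero}, $\varphi(r)$ is conjugate to $\varphi(s)^{\pm1}$,
and so $r$ is conjugate to $s^{\pm1}$.
\end{proof}

\section{The subgroups $F_n$ and their two bases}\label{bases}

For $y\in Y$ put $y_i=a^{-i}ya^i$, and let $Y_i=\{y_i\mid y\in Y\}$. In
particular $Y_0=Y$. Define subgroups of $G$ by
$$F_0=\langle b\rangle,\qquad
F_n=\langle b,Y_0,\dots,Y_{n-1}\rangle\quad(n\geqslant1).$$

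\begin{lem}\label{hnn}
Let $n\geqslant1$. Then $F_n$ is free, and both $F_{n-1}$ and
$a^{-1}F_{n-1}a$ are free factors of $F_n$. The group $G$ is the HNN
extension of $F_n$ with stable letter $a$ and these two associated
subgroups.
\end{lem}

\begin{proof}
The relation $[a,b]w=1$ is equivalent to $a^{-1}ba=bw$. Adding the
elements of $Y_1,\dots,Y_{n-1}$ as new generators, we see that $G$ has
generators $a,b,Y_0,\dots,Y_{n-1}$ and defining relations
\begin{equation}\label{pres}
a^{-1}ba=bw,\qquad a^{-1}y_ia=y_{i+1}\quad
(y\in Y,\ 0\leqslant i\leqslant n-2).
\end{equation}
Let $F$ be the abstract free group on these generators other than $a$.
As $w$ is a word in $Y_0$, both
$$\{b\}\cup Y_0\cup\dots\cup Y_{n-1}\qquad\text{and}\qquad
\{bw\}\cup Y_0\cup\dots\cup Y_{n-1}$$
are bases of $F$. The relations \eqref{pres} say that $a$ conjugates the
first basis with $Y_{n-1}$ removed bijectively onto the second basis with
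$Y_0$ removed. Hence $G$ is an HNN extension of $F$ whose associated
subgroups are free factors of $F$. The base $F$ embeds in $G$. Its image
is $F_n$, and the images of the associated subgroups are $F_{n-1}$ and
$a^{-1}F_{n-1}a$.
\end{proof}

\begin{lem}\label{exhaust}
If $g\in G$ and $\sigma_a(g)=0$, then $g$ is conjugate into some $F_n$.
\end{lem}

\begin{proof}
The element $g$ is a product of factors $a^{-i}z^{\pm1}a^i$ with
$z\in\{b\}\cup Y$ and $i\in\mathbb Z$. After conjugating $g$ by a power of
$a$, we may assume that $i\geqslant0$ in every factor. Since $z\in F_1$
and $a^{-1}F_ma\leqslant F_{m+1}$ for all $m$, such a factor lies in
$F_{i+1}$. So $g\in F_n$ for large $n$.
\end{proof}

\section{The structure of the quotient $G/\ncl{r}$}\label{quotient}

We use the Freiheitssatz in the following form.

\begin{thm}[\cite{M}]\label{frei}
Let $A$ be a free factor of a free group $F$, and suppose that $r\in F$ is
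not conjugate into $A$. Then the natural map $A\to F/\ncl{r}_F$ is
injective.
\end{thm}

This is the usual statement: if a basis of $A$ is extended to a basis of
$F$, then the cyclic reduction of $r$ involves one of the added letters.

\begin{lem}\label{key}
Let $n\geqslant1$, and suppose that $r\in F_n$ is not conjugate in $G$
into $F_{n-1}$. Then
$$\ncl{r}_G\cap F_n=\ncl{r}_{F_n}\qquad\text{and}\qquad
\ncl{r}_G\cap F_{n-1}=1.$$
\end{lem}

\begin{proof}
The free factors $F_{n-1}$ and $a^{-1}F_{n-1}a$ of $F_n$ are conjugate in
$G$, so $r$ is conjugate into neither of them. By Theorem~\ref{frei} both
embed in $K=F_n/\ncl{r}_{F_n}$. Therefore adding the relation $r=1$ to the
HNN presentation of Lemma~\ref{hnn} presents $G/\ncl{r}_G$ as an HNN
extension of $K$. It follows that the natural map $K\to G/\ncl{r}_G$ is
injective, which is the first equality. The second follows because
$F_{n-1}$ embeds in $K$.
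\end{proof}

\section{Proof of Proposition \ref{zero}}\label{proof}

Put $R=\ncl{r}_G=\ncl{s}_G$. Since $\sigma_a$ vanishes on $r$, it vanishes
on $R$, and hence on $s$. By Lemma~\ref{exhaust} there is a least
$n\geqslant0$ such that each of $r$ and $s$ is conjugate into $F_n$.
Replacing them by conjugates, we assume that $r,s\in F_n$.

If $n=0$, then $r=b^p$ and $s=b^q$ for some integers $p,q$. We have
$p\mathbb Z=\sigma_b(R)=q\mathbb Z$, so $r=s^{\pm1}$.

Let $n\geqslant1$. By minimality one of the two elements, say $r$, is not
conjugate in $G$ into $F_{n-1}$. In particular $R\neq1$, so every
conjugate of $s$ is a nontrivial element of $R$. Lemma~\ref{key} gives
$R\cap F_{n-1}=1$, and hence $s$ is not conjugate into $F_{n-1}$ either.
Thus Lemma~\ref{key} applies to both elements, and
$$\ncl{r}_{F_n}=R\cap F_n=\ncl{s}_{F_n}.$$
The group $F_n$ is free, so $r$ is conjugate to $s^{\pm1}$ by
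Theorem~\ref{free}. \qed

\end{document}
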